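\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\mv}{\mathfrak{m}_v}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On totally split solutions to embedding problems with abelian kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a Hilbertian field, a finite split embedding problem with abelian kernel can be solved by an extension in which finitely many prescribed Krull valuations split totally over the top field of the problem. We give a short proof of this theorem of Legrand. The solution is obtained from explicit Kummer or Artin--Schreier--Witt equations, using one application of Hilbert's irreducibility theorem in one variable, Hensel's lemma, and the pigeonhole principle.
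\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection{Main result}

Embedding problems are the relative form of the inverse Galois problem: one asks for a Galois extension with a given group on top of a given Galois extension. Precisely, let $L/k$ be a finite Galois extension of fields. An epimorphism $\alpha : G \to \Gal(L/k)$ from a finite group $G$ is called a {\it finite embedding problem} over $k$, and it is {\it split} if it has a group-theoretic section. A {\it solution} consists of a Galois extension $F/k$ with $L \subseteq F$ and an isomorphism $\beta : \Gal(F/k) \to G$ such that $\alpha(\beta(g)) = g|_L$ for all $g$.

D\`ebes and Deschamps \cite{DD97} conjecture that solutions always exist when $k$ is Hilbertian and $\alpha$ is split. For abelian kernels, this is a classical result going back to Ikeda (see \cite{Ike60}, \cite{Uch80}, and \cite[Proposition 16.4.5]{FJ08}). In \cite[Theorem 1.1]{Leg21}, Legrand added local conditions to it. Below, Krull valuations are non-trivial, and $k_v^h$ is the Henselization of $k$ at $v$.

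\begin{theorem}[Legrand] \label{thm:main}
Suppose $\alpha : G \to \Gal(L/k)$ is a finite split embedding problem with abelian kernel over a Hilbertian field $k$. For every finite set $\mathcal{S}$ of Krull valuations of $k$, there is a solution $\Gal(F/k) \to G$ to $\alpha$ with $F \subseteq L \cdot k_v^h$ for all $v \in \mathcal{S}$.
\end{theorem}

The characteristic is arbitrary, and the valuations may have any rank and may be dependent. Over global fields, nilpotent kernels can be handled too (see \cite{FL20}). In the generality above, the only earlier proof we know is that of \cite[\S3]{Leg21}. It starts from a regular realization of $\ker(\alpha)$ over $k(T)$ with a totally split fiber, and builds a wreath product extension of $k(T_1, \dots, T_n)$. It then follows discriminants and residue fields through a series of specializations, and concludes with Krasner's lemma and the density of Hilbert sets for $\mathcal{S}$ (see \cite[Propositions 12.3 and 19.6]{Jar91}).

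The purpose of this note is to give a simpler proof, which uses none of these tools and does not assume Ikeda's theorem.

\subsection{The method}

We look for a cocycle with values in $A = \ker(\alpha)$. One may assume that $A$ is killed by a prime power $m$. If $m \neq 0$ in $k$, the cocycle comes from the radicals
\[
\sqrt[m]{1 + \frac{m^2}{t-\theta}},
\]
where $t \in k$ and $\theta$ runs through a finite Galois-stable subset $\Theta$ of $\ks$. If $m=0$ in $k$, Witt vectors replace radicals. There are three steps.

\vspace{1mm}

\noindent
$\bullet$ The functions of $t$ under the radicals have distinct poles. Hilbertianity therefore provides $t$ making the radicals independent, which makes the cocycle surjective.

\noindent
$\bullet$ If $t$ is $v$-adically far from $\theta$, the radical has a canonical value close to $1$. The decomposition group permutes the canonical values, which makes the cocycle trivial at $v$.

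\noindent
$\bullet$ We choose the points of $\Theta$ far from one another. Then, {\it whatever $t$ is}, it is far from all but at most $|\mathcal{S}|$ of them. So we start with spare points and discard the bad ones, and no approximation of $t$ is needed.

\vspace{1mm}

Several ingredients have precedents. The permutation-type module in our proof is the counterpart of the wreath product in \cite[\S16.4]{FJ08} and \cite{Leg21}. Producing cocycles from rational points of a quasi-trivial torus is the method of Saltman \cite{Sal82} in the form given by Colliot-Th\'el\`ene and Sansuc \cite[\S8]{CTS87}; see also \cite[\S4.2]{Ser92}, and \cite[\S2]{HS26} for a recent account. An additive analogue in positive characteristic is used in \cite{BST10}. The third step is a version, for several valuations, of the familiar remark that $t$ or $1/t$ is integral, which appears for instance in \cite[\S4.2]{Leg21}. Our contribution is the choice of equations and of the set $\Theta$, which lets one unconstrained specialization give both the surjectivity and the local conditions.

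\section{Preliminaries} \label{sec:prelim}

This section states the textbook facts on which the proof rests. From now on, $k$ is a Hilbertian field and $\mathcal{S}$ a finite set of Krull valuations of $k$. We fix a separable closure $\ks$ and put $\Gamma_K = \Gal(\ks/K)$ for $k \subseteq K \subseteq \ks$. Actions and cocycles are continuous. A {\it cocycle} is a map $z$ satisfying $z(gh) = z(g) + gz(h)$, and a {\it coboundary} is a cocycle of the form $g \mapsto ga-a$. On a subgroup which acts trivially, cocycles are homomorphisms and coboundaries vanish.

\subsection{Hilbertian fields} \label{ssec:hilbert}

The field $k$ is infinite and has the following property.

\vspace{1mm}

\noindent
(H) {\it Let $K/k$ be a finite separable extension. Given finitely many monic, separable, irreducible polynomials $P_i \in K(T)[Y]$, there are infinitely many $t \in k$ such that all the $P_i(t,Y)$ are defined and irreducible over $K$.}

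\vspace{1mm}

\noindent
For $K=k$, this is Hilbertianity itself. For general $K$, see \cite[Corollary 12.2.3]{FJ08}.

\subsection{Valuations} \label{ssec:val}

A reference is \cite[Chapters 3--5]{EP05}. We extend each $v \in \mathcal{S}$ to $\ks$ once and for all. The value group of the extension is torsion over $v(k^*)$. Let $\mv = \{u \in \ks : v(u)>0\}$, and let $D_v \subseteq \Gamma_k$ be the decomposition group. It preserves $\mv$, and its fixed field is $k_v^h$. Another extension of $v$ gives a conjugate of $D_v$, so the conclusion of Theorem \ref{thm:main} does not depend on this choice.

Since $\ks$ is Henselian, simple roots over its residue field lift uniquely (Hensel's lemma). Applying this to $h(Y)-u$ with $u \in \mv$, we get:
\begin{equation} \label{eq:hensel}
\text{\it every $h \in \Zz[Y]$ with $h \equiv \pm Y \bmod Y^2$ induces a bijection $\mv \to \mv$.}
\end{equation}
This bijection commutes with $D_v$, hence so does its inverse.

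\subsection{Kummer and Artin--Schreier--Witt equations} \label{ssec:kummer}

Let $m=p^e$, with $p$ prime and $e \geq 1$. We define a $\Gamma_k$-module $M$, an endomorphism $\wp$ of $M$, and elements $[u] \in M$ for $u \in \ks$ with $1+m^2u \neq 0$.

\vspace{1mm}

\noindent
(a) If $p \neq \operatorname{char}(k)$, put $M = (\ks)^*$, $\wp(y) = y^m$, and $[u] = 1+m^2u$.

\vspace{1mm}

\noindent
(b) If $p = \operatorname{char}(k)$, let $M$ be the additive group of Witt vectors $y=(y_0, \dots, y_{e-1})$ over $\ks$ (see \cite[Chapter II, \S6]{Ser79}). Put $\wp(y) = (y_0^p, \dots, y_{e-1}^p) - y$ and $[u] = (u,0,\dots,0)$. The map $y \mapsto y_0$ is additive and, by the shape of Witt addition, the equation $\wp(y) = [u]$ reads
\begin{equation} \label{eq:witt}
y_0^p-y_0 = u, \qquad y_i^p - y_i = R_i(u, y_0, \dots, y_{i-1}) \quad (0<i<e),
\end{equation}
where the $R_i$ are polynomials over $\Zz$ without constant term.

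\vspace{1mm}

In both cases, $\wp$ and $u \mapsto [u]$ commute with $\Gamma_k$, each $[u]$ lies in $\wp(M)$, and
\[
C = \ker(\wp)
\]
is cyclic of order $m$. We write $M$ additively whenever both cases are treated together.

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We prove one lemma for each step of the method in \S\ref{ssec:lemmas}, and combine them in \S\ref{ssec:proof}.

\subsection{Three lemmas} \label{ssec:lemmas}

We keep the notation of \S\ref{ssec:kummer}. The first lemma gives independence.

\begin{lemma} \label{lem:global}
Let $K/k$ be a finite separable extension such that $\Gamma_K$ acts trivially on $C$. Let $\Theta \subset K$ be a finite set in which no two distinct elements differ by $m^2$. Then there are $t \in k \setminus \Theta$ and elements $y_\theta \in M$ with $\wp(y_\theta) = [1/(t-\theta)]$, for $\theta \in \Theta$, such that the homomorphism
\[
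\Gamma_K \to C^\Theta, \qquad g \mapsto (gy_\theta - y_\theta)_{\theta \in \Theta}
\]
is surjective.
\end{lemma}

\begin{proof}
For each non-zero $n \in \{0, \dots, p-1\}^\Theta$, consider the separable polynomial
\[
P_n = Y^p - \prod_{\theta} \Big(1+\frac{m^2}{T-\theta}\Big)^{n_\theta} \ \text{ in case (a)}, \qquad
P_n = Y^p - Y - \sum_{\theta} \frac{n_\theta}{T-\theta} \ \text{ in case (b)}.
\]
Pick $\theta$ with $n_\theta \neq 0$. The constant term of $P_n$ has a pole at $\theta$ of order prime to $p$; in case (a), this is because no factor of the product vanishes on $\Theta$. So any root of $P_n$ has non-integral order above $\theta$, with denominator $p$, and $P_n$ is irreducible over $K(T)$. By (H), there is $t \in k$, outside $\Theta \cup (\Theta - m^2)$, such that no $P_n(t,Y)$ has a root in $K$. Choose any $y_\theta$ with $\wp(y_\theta) = [1/(t-\theta)]$.

Suppose the homomorphism is not surjective. Its image then lies in a subgroup of index $p$, which has the form $\{c : \sum_\theta n_\theta c_\theta \in pC\}$ for some $n$ as above. Thus $y = \sum_\theta n_\theta y_\theta$ satisfies $gy - y \in pC$ for all $g \in \Gamma_K$. It follows that $\Gamma_K$ fixes $y^{m/p}$ in case (a), and the first coordinate of $y$ in case (b). This element is a root of $P_n(t,Y)$ in $K$, a contradiction.
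\end{proof}

The second lemma provides the canonical local solutions.

\begin{lemma} \label{lem:local}
For each $v \in \mathcal{S}$, there is a $D_v$-equivariant map $r_v : \mv \to M$ such that $\wp(r_v(u)) = [u]$ for all $u \in \mv$.
\end{lemma}

\begin{proof}
In case (a), we have $(1+mY)^m = 1+m^2h(Y)$ with $h \in \Zz[Y]$ and $h \equiv Y \bmod Y^2$. Using \eqref{eq:hensel}, set $r_v(u) = 1+mh^{-1}(u)$. In case (b), apply \eqref{eq:hensel} to $Y^p-Y$. Solving for $y_0, y_1, \dots$ in turn shows that \eqref{eq:witt} has exactly one solution with all $y_i \in \mv$. Call it $r_v(u)$; it is equivariant by uniqueness.
\end{proof}

The third lemma provides points which are far from one another.

\begin{lemma} \label{lem:far}
Every finite $\Gamma_k$-set is isomorphic to a $\Gamma_k$-stable subset $\Theta$ of $\ks$ such that, for all distinct $\theta, \theta' \in \Theta$, we have $\theta - \theta' \neq m^2$ and $v(\theta-\theta')<0$ for every $v \in \mathcal{S}$.
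\end{lemma}

\begin{proof}
By the primitive element theorem, each orbit is isomorphic to the set of conjugates of some element of $\ks$. As $k$ is infinite, translations by elements of $k$ make these sets disjoint. Let $\Theta'$ be their union and $\Delta$ the set of non-zero differences of elements of $\Theta'$. We take $\Theta = b\Theta'$ for a suitable $b \in k^*$. If $\mathcal{S}$ is empty, all but finitely many $b$ will do. Otherwise, since $v(m^2) \geq 0$, it is enough to have $v(bd)<0$ for all $v \in \mathcal{S}$ and $d \in \Delta$.

For each $v$, the group $v(k^*)$ is non-trivial and cofinal in the value group of $\ks$. So there is $b_v \in k^*$ with $v(b_v)<0$ and $v(b_vd)<0$ for all $d \in \Delta$. These inequalities also hold for the positive powers of $b_v$. Replace the $b_v$, one after the other, by such powers so that no two of them have the same non-zero value under any $w \in \mathcal{S}$; each step excludes only finitely many exponents. Then, for each $w \in \mathcal{S}$, the negative value $\min_v w(b_v)$ is attained only once. Hence $b = \sum_v b_v$ satisfies $w(b) \leq w(b_w)$, as required.
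\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{ssec:proof}

We first construct the cocycle.

\begin{proposition} \label{prop:cocycle}
Let $L/k$ be a finite Galois extension and $A$ a finite $\Gamma_k$-module on which $\Gamma_L$ acts trivially. There is a cocycle $z : \Gamma_k \to A$ such that $z(\Gamma_L) = A$ and $z|_{D_v}$ is a coboundary for every $v \in \mathcal{S}$.
\end{proposition}

\begin{proof}
A subgroup of $A$ which projects onto each primary component is $A$ itself. So we may treat these components separately and add the resulting cocycles. Assume then that $A$ is killed by $m=p^e$, and use the notation of \S\ref{ssec:kummer}.

\vspace{1mm}

\noindent
{\it Choice of the points.} Let $\Gamma_k$ act on $X = \Hom(C,A)$ by $(g\phi)(c) = g\phi(g^{-1}c)$. Lemma \ref{lem:far}, applied to the disjoint union of $|\mathcal{S}|+1$ copies of $X$, gives a set $\Theta \subset \ks$. Choose a finite separable extension $K$ of $L$ such that $\Gamma_K$ acts trivially on $\Theta$ and $C$. Let $t$ and the $y_\theta$ be given by Lemma \ref{lem:global}, and put $u_\theta = 1/(t-\theta)$.

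For each $v \in \mathcal{S}$, at most one $\theta \in \Theta$ satisfies $v(t-\theta) \geq 0$, since two such points would give $v(\theta-\theta') \geq 0$. By the pigeonhole principle, one of the $|\mathcal{S}|+1$ copies of $X$, say $\Omega \subseteq \Theta$, contains no such point for any $v$. That is,
\begin{equation} \label{eq:small}
u_\theta \in \mv \quad \text{for all $\theta \in \Omega$ and $v \in \mathcal{S}$}.
\end{equation}

\noindent
{\it A cocycle with values in $C^\Omega$.} Let $\Gamma_k$ act on $M^\Omega$ by $(gx)_\theta = g\,x_{g^{-1}\theta}$, and set $y = (y_\theta)_{\theta \in \Omega}$. As $t \in k$, we have $gu_\theta = u_{g\theta}$, so $\wp(y) = ([u_\theta])_{\theta \in \Omega}$ is fixed by $\Gamma_k$. Hence
\[
\delta(g) = gy-y
\]
is a cocycle with values in $C^\Omega$. Since $\Gamma_K$ fixes $\Omega$ pointwise, Lemma \ref{lem:global} gives $\delta(\Gamma_K) = C^\Omega$.

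Let $v \in \mathcal{S}$. By \eqref{eq:small} and Lemma \ref{lem:local}, the element $y' = (r_v(u_\theta))_{\theta \in \Omega}$ is defined, is fixed by $D_v$, and satisfies $\wp(y') = \wp(y)$. Thus $y-y' \in C^\Omega$, and $\delta(g) = g(y-y') - (y-y')$ for $g \in D_v$. So $\delta|_{D_v}$ is a coboundary in $C^\Omega$.

\vspace{1mm}

\noindent
{\it Passing to $A$.} Identify $\Omega$ with $X$, and consider the evaluation map
\[
\pi : C^X \to A, \qquad (c_\phi)_{\phi \in X} \mapsto \sum_{\phi \in X} \phi(c_\phi).
\]
It is equivariant, because $(g\phi)(gc_\phi) = g\phi(c_\phi)$. It is onto, because $C$ is cyclic of order $m$ and $mA=0$. As $\Gamma_K \subseteq \Gamma_L$, the cocycle $z = \pi \circ \delta$ has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A section of $\alpha$ identifies $G$ with $A \rtimes \Gal(L/k)$, where $A = \ker(\alpha)$, and $\alpha$ with the second projection. View $A$ as a $\Gamma_k$-module through $\Gal(L/k)$, and take $z$ as in Proposition \ref{prop:cocycle}. Then
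\[
\rho : \Gamma_k \to G, \qquad g \mapsto (z(g), g|_L)
\]
is a continuous homomorphism, and it is onto since $z(\Gamma_L) = A$. The fixed field $F$ of $\ker(\rho)$ contains $L$, and $\rho$ induces a solution $\Gal(F/k) \to G$ to $\alpha$. For $v \in \mathcal{S}$, the coboundary $z|_{D_v}$ vanishes on $\Gamma_L \cap D_v$. Therefore $\Gamma_L \cap D_v \subseteq \ker(\rho)$, which means that $F \subseteq L \cdot k_v^h$.
\end{proof}

\section{Concluding remarks}

\noindent
(1) The proof gives slightly more than Theorem \ref{thm:main}. As $z|_{D_v}$ is a coboundary, $\rho(D_v)$ lies in a conjugate of the chosen complement to $A$ in $G$. Also, given a finite Galois extension $L'/k$ containing $L$, we may apply Proposition \ref{prop:cocycle} to $L'$. Then $\rho(\Gamma_{L'}) = A$, so $F$ is linearly disjoint from $L'$ over $L$.

\vspace{2mm}

\noindent
(2) Hilbertianity enters only through the infinitude of $k$ and the choice of $t$ in Lemma \ref{lem:global}. So it is needed only for Kummer and Artin--Schreier covers of prime degree of the projective line, over finite separable extensions of $k$.

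\end{document}
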